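\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\od}{\overrightarrow{\mathrm{diam}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pt}{\partial}
\newcommand{\T}{\mathcal{T}}

\title{Computing the oriented diameter of planar graphs is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oriented diameter of a bridgeless graph is the least diameter of a strong orientation of it. Chv\'atal and Thomassen [JCTB, 1978] proved that computing this parameter is NP-hard. For planar graphs, Eggemann and Noble showed that it can be compared with any fixed integer in linear time, but the complexity of computing it has remained open.

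We settle this problem. Deciding whether the oriented diameter equals the diameter is NP-complete for planar triangulations, and also for series-parallel graphs of bounded pathwidth. The same construction shows that minimizing the sum of all directed distances is NP-hard for series-parallel graphs. For this class we also give matching algorithms: oriented diameter at most $k$ can be decided in time $2^{O(k)}n^{O(1)}$, where the exponent $O(k)$ is optimal under the Exponential Time Hypothesis, and there is a polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}

Unless we say otherwise, graphs are finite, simple and connected, and $n$ is the number of vertices. An {\it orientation} $\overrightarrow{G}$ of a graph $G$ gives each edge one direction. We write $\pt(x,y)$ for the least length of a dipath from $x$ to $y$, and call $\overrightarrow{G}$ {\it strong} if all these numbers are finite. Their maximum is the {\it diameter} of $\overrightarrow{G}$ and their sum is its {\it total distance}. The {\it oriented diameter} $\od(G)$ of a bridgeless graph $G$ is the least diameter of a strong orientation of $G$. Clearly $\od(G)\ge\diam(G)$.

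Chv\'atal and Thomassen \cite{CT} began the study of this parameter in two directions. The first concerns $f(d)$, the largest oriented diameter of a bridgeless graph of diameter $d$. We know that $f(2)=6$ \cite{CT} and $f(3)=9$ \cite{KLW,WC}. The upper bound on $f(4)$ has been lowered to $21$ \cite{BBRV}, then to $18$ \cite{LWY}, and then to $16$ by Feng, Lei, Lian and Ren \cite{FLLR}. For general $d$, Ai et al.\ \cite{Ai} recently determined $f(d)$ up to an additive error of $18$.

The second direction asks for the best orientation of a given graph. It is NP-complete to decide whether $\od(G)\le2$ \cite{CT}, and the oriented diameter is hard to compute for chordal graphs \cite{FMR}. Plesn\'ik \cite{P} proved that minimizing the total distance is NP-hard as well. These reductions produce non-planar graphs, although the subject originates in Robbins' problem on one-way streets \cite{R}. Eggemann and Noble \cite{EN} proved that, for each fixed $k$, one can decide in linear time whether a planar graph satisfies $\od(G)\le k$. The case where $k$ is part of the input remained open. The closest result is due to Mondal, Parthiban and Rajasingh \cite{MPR}. They state this open problem and prove that an edge-weighted version is weakly NP-complete for planar graphs of bounded pathwidth; weak hardness does not carry over to unweighted graphs. Extremal bounds for planar triangulations and near triangulations are given in \cite{GLW,Liu,MPR}.

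We solve the problem for two very different classes of planar graphs. A graph is {\it series-parallel} if it has no $K_4$-minor or, equivalently, has treewidth at most $2$. Such graphs are planar.

\begin{theorem}\label{thm:main}
It is NP-complete to decide whether $\od(G)=\diam(G)$ in each of the following classes:
\begin{itemize}
\item[(1)] bridgeless series-parallel graphs of pathwidth at most $7$;
\item[(2)] planar triangulations.
\end{itemize}
Both statements hold under the promise that $\od(G)\le\diam(G)+1$.
\end{theorem}

Treewidth $2$ is the least possible, since a graph with a strong orientation and at least one edge contains a cycle. Our construction also applies to the total distance.

\begin{theorem}\label{thm:total}
Given a bridgeless series-parallel graph and an integer, it is NP-complete to decide whether the graph has a strong orientation of total distance at most that integer.
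\end{theorem}

The next theorem shows that Theorem~\ref{thm:main}(1) cannot be strengthened much. We abbreviate the Exponential Time Hypothesis to ETH.

\begin{theorem}\label{thm:alg}
All the following hold for bridgeless graphs $G$ and $0<\varepsilon\le1$.
\begin{itemize}
\item[(1)] If $G$ is series-parallel, one can decide whether $\od(G)\le k$ in time $2^{O(k)}n^{O(1)}$. Under ETH, this cannot be done in time $2^{o(k)}n^{O(1)}$.
\item[(2)] If $G$ is series-parallel, an orientation of diameter at most $(1+\varepsilon)\od(G)$ can be found in time $n^{O(1/\varepsilon)}$. Unless $\mathrm{P}=\mathrm{NP}$, this cannot be done in time polynomial in $n$ and $1/\varepsilon$.
\item[(3)] If $G$ has treewidth at most a fixed $w\ge2$, such an orientation can be found in time $2^{O((\varepsilon^{-1}\log n)^w)}$.
\end{itemize}
\end{theorem}

There are two obstacles to the usual approach of drawing a planar formula inside the graph. Reversing all arcs preserves the diameter, so orientation gadgets naturally express not-all-equal constraints, and planar not-all-equal $3$-satisfiability is solvable in polynomial time \cite{Mor}. Moreover, a graph of bounded treewidth has no room for a drawing of a hard formula.

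We avoid both obstacles by not drawing the incidences of the formula at all. Every variable and every clause is a separate piece attached to the same two vertices $u$ and $v$. An incidence is recorded only by lengths: a vertex of the variable and a vertex of the clause are placed so that the route through $u$ and the route through $v$ tie. Encoding information by distances to a small separator is a familiar idea in lower bounds for undirected distance problems \cite{AVW,LP}. What we add is that a tie forces two far-apart edges to be oriented in agreement. Orientations that preserve prescribed distances were studied by Hassin and Megiddo \cite{HM}.

Section~\ref{sec:pre} contains the known results we use, the notation and a sketch of the proof. Section~\ref{sec:H} constructs the graph that encodes the formula, and Section~\ref{sec:tails} completes it in two ways. Theorems~\ref{thm:main} and~\ref{thm:total} are proved in Section~\ref{sec:hard}, and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}.

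\section{Preliminary}\label{sec:pre}

We use the following two known results.

\begin{theorem}[\cite{R}]\label{thm:robbins}
A connected multigraph has a strong orientation if and only if it is bridgeless.
\end{theorem}

A {\it formula} $\Phi$ consists of Boolean variables $X_1,\ldots,X_p$ and clauses $C_1,\ldots,C_m$. Each clause is a triple of unnegated variables, with repetitions allowed. An assignment {\it splits} a clause if it makes at least one of its variables true and at least one false. We call $\Phi$ {\it satisfiable} if some assignment splits every clause.

\begin{theorem}[\cite{S,IPZ}]\label{thm:nae}
Deciding whether a formula is satisfiable is NP-complete. Under ETH, it cannot be done in time $2^{o(m)}$.
\end{theorem}

For the second assertion, recall that under ETH, $3$-SAT cannot be solved in time subexponential in the number of clauses \cite{IPZ}, and that the standard reduction has linear size. It replaces a disjunction $l_1\vee l_2\vee l_3$ by the triples $(l_1,l_2,Y)$ and $(\neg Y,l_3,F)$, where $Y$ is a new variable and $F$ is one variable common to all disjunctions. It then replaces each negated variable $\neg X$ by a new variable $X'$ and adds the triple $(X,X,X')$.

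Theorem~\ref{thm:main} follows from Theorem~\ref{thm:nae} and the next statement.

\begin{theorem}\label{thm:red}
From a formula $\Phi$ with $m$ clauses one can construct, in polynomial time, a bridgeless series-parallel graph $G_1$ of pathwidth at most $7$ and a planar triangulation $G_2$ such that, for $G\in\{G_1,G_2\}$,
\[
\od(G)=\begin{cases}\diam(G)&\text{if $\Phi$ is satisfiable},\\ \diam(G)+1&\text{otherwise}.\end{cases}
\]
Moreover, $\diam(G_1)=36m+21$.
\end{theorem}

\subsection{Additional Notations}

We write $\dist_G(x,y)$ for the undirected distance in $G$. In an orientation, $x$ is {\it within $r$ of} $y$ if both $\pt(x,y)\le r$ and $\pt(y,x)\le r$.

A {\it link} between $x$ and $y$ is a $4$-cycle in which $x$ and $y$ are opposite and the other two vertices are new. Its edges are {\it link edges}. A {\it switch} between $x$ and $y$ is a triangle on $x$, $y$ and one new vertex. The edge $xy$ is its {\it switch edge}.

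\medskip
\noindent{\bf Convention.} Until the end of Section~\ref{sec:hard}, we fix a formula $\Phi$ with $m\ge1$ in which every variable occurs. Put
\[
N=3m,\qquad W=4N+5.
\]
The occurrences of variables are numbered $1,\ldots,N$, so that $C_c$ consists of the occurrences $3c-2$, $3c-1$ and $3c$. The variable at occurrence $j$ is $X_{i(j)}$.

\subsection{Proof sketch of Theorem~\ref{thm:red}}

A cyclically oriented link can be crossed in two steps in both directions. A cyclically oriented switch can be crossed in one step in one direction and needs two steps in the other. Thus a chain of links behaves like a two-way street, and a switch stores one bit.

In Section~\ref{sec:H} we join $u$ to $v$ by many such chains, all of length $W$. A variable has one switch, next to $v$. An occurrence has one switch, next to $u$. For each occurrence $j$ we mark a vertex $s_j$ on the chain of its variable and a vertex $t_j$ on its own chain, so that both routes from $s_j$ to $t_j$ have length $W$. Their distance is preserved in both directions only if the two switches agree. The three chains of a clause merge at a vertex $h_c$, whose distance from $u$ is preserved in both directions only if the three switches are not all alike. Every other pair of marked vertices has one unit to spare.

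In Section~\ref{sec:tails} we attach a long tail to each marked vertex, so that only the pairs of marked vertices affect the diameter. For $G_2$ we first fill the faces without creating any new shortest path between old vertices.

\section{The preliminary graph}\label{sec:H}

\subsection{Construction of $H$}

We construct a graph $H$ together with a {\it level} $\lambda(x)$ for each vertex $x$; see Figure~\ref{fig:H}. The vertices named in the next step are called {\it joints}. The new vertices of a link or a switch receive the average of the levels of its two joints.

\begin{step}\label{step:H}
Start with joints $u$ and $v$, where $\lambda(u)=0$ and $\lambda(v)=W$.
\begin{enumerate}[label=(S1.\arabic*)]
\item For each variable $X_i$, take a sequence $Q_i$ of joints at levels $0,2,\ldots,W-1$. The first is $u$, the others are new, and the last is called $a_i$. Put a link between consecutive joints, and a switch between $a_i$ and $v$.
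\item For each clause $C_c$, take a new joint $h_c$ at level $W-2$, and put a link between $h_c$ and $v$.
\item For each occurrence $j$, say in $C_c$, take a sequence $P_j$ of joints at levels $1,3,\ldots,W-2$. The last is $h_c$, the others are new, and the first is called $b_j$. Put a link between consecutive joints, and a switch between $u$ and $b_j$.
\end{enumerate}
\end{step}

For $1\le j\le N$, let $s_j$ be the joint of $Q_{i(j)}$ at level $2j+2$, and let $t_j$ be the joint of $P_j$ at level $W-2j-2$. Put
\[
A=\{s_1,\ldots,s_N\},\qquad B=\{t_1,\ldots,t_N,h_1,\ldots,h_m\},\qquad S=\{u\}\cup A\cup B.
\]
The vertices of $S$ are the {\it terminals}. Note that
\begin{equation}\label{eq:half}
\lambda(s)\le 2N+2\quad(s\in A),\qquad\qquad W-\lambda(t)\le 2N+2\quad(t\in B).
\end{equation}
Give $u$ the weight $\omega(u)=2$, and every other terminal the weight $0$. The pairs $\{s_j,t_j\}$ and $\{u,h_c\}$ are called {\it critical}.

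\begin{figure}[htbp]
\centering
\begin{tikzpicture}[pt/.style={circle,fill,inner sep=1.4pt},two/.style={double,double distance=1.5pt},sw/.style={very thick},scale=0.9]
\node[pt,label=left:$u$] (u) at (0,0) {};
\node[pt,label=right:$v$] (v) at (12,0) {};
\node[pt,label=above:$s_j$] (s) at (3.5,1.4) {};
\node[pt,label=above:$a_{i(j)}$] (a) at (11,1.4) {};
\node[pt,label=above right:$b_j$] (b1) at (1,-0.5) {};
\node[pt] (b2) at (1,-1.2) {};
\node[pt] (b3) at (1,-1.9) {};
\node[pt,label=above:$t_j$] (t) at (8.5,-0.5) {};
\node[pt] (t2) at (7.7,-1.2) {};
\node[pt] (t3) at (6.9,-1.9) {};
\node[pt,label=below:$h_c$] (h) at (10.6,-1.2) {};
\draw[two] (u)--(1,1.4)--(s)--(a);
\draw[sw] (a)--(v);
\draw[sw] (u)--(b1) (u)--(b2) (u)--(b3);
\draw[two] (b1)--(t)--(9.6,-0.5)--(h);
\draw[two] (b2)--(t2)--(h);
\draw[two] (b3)--(t3)--(9.6,-1.9)--(h);
\draw[two] (h)--(v);
\end{tikzpicture}
\caption{One variable and one clause of $H$. Double lines are chains of links and thick lines are switches. Levels increase from left to right.}\label{fig:H}
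\end{figure}

A path is {\it monotone} if the level rises by $1$ along every edge, or falls by $1$ along every edge. The following facts are immediate from Step~\ref{step:H}.

\begin{observation}\label{obs:H}
All the following hold.
\begin{itemize}
\item[(1)] $H$ is obtained from single edges by series and parallel compositions with ends $u,v$. It is $2$-connected and series-parallel. Every path from $A$ to $B$ contains $u$ or $v$.
\item[(2)] The levels of adjacent vertices differ by at most $1$. Hence an $xy$-path has length at least $|\lambda(x)-\lambda(y)|$, with equality if and only if it is monotone.
\item[(3)] There are monotone paths from $s_j$ to $u$ and to $v$. Those to $u$ consist of link edges. Those to $v$ consist of link edges followed by $a_{i(j)}v$.
\item[(4)] There are monotone paths from each $t\in B$ to $u$ and to $v$. Those to $v$ consist of link edges. Those to $u$ consist of link edges followed by an edge $b_ju$. If $t\in\{t_1,\ldots,t_N\}$, then $t=t_j$. If $t=h_c$, then the possible values of $j$ are the three occurrences of $C_c$.
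\end{itemize}
\end{observation}

\subsection{Shortest paths between terminals}

Let $s\in A$ and $t\in B$. By Observation~\ref{obs:H}, the least length of an $st$-path through $u$ is $\lambda(s)+\lambda(t)$, and the least length of one through $v$ is $2W-\lambda(s)-\lambda(t)$. In both cases the least length is attained exactly by the unions of two monotone paths. Therefore
\begin{equation}\label{eq:tie}
\dist_H(s,t)=W-|\lambda(s)+\lambda(t)-W|.
\end{equation}
Since $\lambda(s_j)+\lambda(t_{j'})=W+2(j-j')$ and $\lambda(s_j)+\lambda(h_c)=W+2j$, the two routes tie precisely when $(s,t)=(s_j,t_j)$ for some $j$. Together with Observation~\ref{obs:H}, this gives the following.

\begin{proposition}\label{prop:crit}
Every critical pair $\{s,t\}$ satisfies $\omega(s)+\dist_H(s,t)+\omega(t)=W$. Moreover:
\begin{itemize}
\item[(1)] A shortest path from $s_j$ to $t_j$ passes either from $u$ to $b_j$ or from $a_{i(j)}$ to $v$ along a switch edge, and its other edges are link edges. Both kinds of path exist.
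\item[(2)] A shortest path from $u$ to $h_c$ starts with an edge $ub_j$, where $j$ is an occurrence of $C_c$, and continues along link edges. All three values of $j$ are possible.
\end{itemize}
\end{proposition}

Call a noncritical pair of distinct terminals {\it free} if its shortest paths consist of link edges. Call it {\it gated} if there is a switch edge $e$ such that each of its shortest paths consists of $e$ and link edges.

\begin{proposition}\label{prop:noncrit}
Every noncritical pair $\{s,t\}$ of distinct terminals is free or gated, and satisfies $\omega(s)+\dist_H(s,t)+\omega(t)\le W-1$.
\end{proposition}

\begin{proof}
Suppose that $s,t\in A$. By \eqref{eq:half}, there is an $st$-walk through $u$ of length at most $4N+4=W-1$. An $st$-path that uses an edge of any switch must contain $v$, so its length is at least $2(W-2N-2)=W+1$. Hence the pair is free. The case $s,t\in B$ is the same with $u$ and $v$ exchanged.

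Suppose that $s=s_j$ and $t\in B$. Then $\lambda(s)+\lambda(t)\ne W$, and \eqref{eq:tie} gives the inequality. If $\lambda(s)+\lambda(t)<W$, then $t=t_{j'}$ for some $j'$ and all shortest paths pass through $u$. The pair is then gated by $ub_{j'}$. Otherwise all shortest paths pass through $v$, and the pair is gated by $a_{i(j)}v$.

Finally, suppose that $s=u$. The shortest paths are then the monotone ones. The pair is free if $t\in A$, and is gated by $ub_j$ if $t=t_j$. In both cases $\lambda(t)\le W-4$, which gives the inequality.
\end{proof}

\subsection{Orientations and assignments}

\begin{step}\label{step:orient}
Given an assignment $\tau$, define an orientation $H_\tau$ of $H$ as follows.
\begin{enumerate}[label=(S2.\arabic*)]
\item Orient every link as a dicycle.
\item Orient the switch between $a_i$ and $v$ as a dicycle, with $a_i\to v$ if and only if $X_i$ is true.
\item Orient the switch between $u$ and $b_j$ as a dicycle, with $b_j\to u$ if and only if $X_{i(j)}$ is true.
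\end{enumerate}
\end{step}

\begin{proposition}\label{prop:complete}
All the following hold in $H_\tau$.
\begin{itemize}
\item[(1)] Every vertex is within $W+2$ of $u$. In particular, $H_\tau$ is strong.
\item[(2)] For a free pair, both directed distances equal $\dist_H$. For a gated pair, one of them equals $\dist_H$ and the other is at most $\dist_H+1$.
\item[(3)] $\pt(s_j,t_j)=\pt(t_j,s_j)=W$ for every $j$.
\item[(4)] $h_c$ is within $W-1$ of $u$. If $\tau$ splits $C_c$, then it is within $W-2$ of $u$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a path of $H$ between two joints that consists of link edges and switch edges. It can be replaced by a diwalk with the same ends, whose length is larger by the number of switch edges that the path traverses against their direction. This proves (2). It also shows that each joint $x$ is within $\lambda(x)+1$ of $u$, which gives the first part of (4). A new vertex of a link is within $3$ of the lower joint of that link, whose level is at most $W-2$. A new vertex of a switch is within $2$ of $u$ or of some $a_i$. This proves (1).

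For (3), we use Proposition~\ref{prop:crit}(1). If $X_{i(j)}$ is true, go from $s_j$ to $t_j$ along $a_{i(j)}\to v$ and return along $b_j\to u$. If it is false, go along $u\to b_j$ and return along $v\to a_{i(j)}$.

If $\tau$ splits $C_c$, then a false occurrence $j$ of $C_c$ gives $u\to b_j$, and a true occurrence $j'$ gives $b_{j'}\to u$. The second part of (4) now follows from Proposition~\ref{prop:crit}(2).
\end{proof}

\begin{proposition}\label{prop:sound}
Suppose that some orientation of $H$ satisfies $\pt(s,t)=\pt(t,s)=\dist_H(s,t)$ for every critical pair $\{s,t\}$. Then $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
Declare $X_i$ true if and only if $a_i\to v$. Consider an occurrence $j$, and put $i=i(j)$. By Proposition~\ref{prop:crit}(1), a shortest dipath from $t_j$ to $s_j$ uses $b_j\to u$ or $v\to a_i$. A shortest dipath from $s_j$ to $t_j$ uses $u\to b_j$ or $a_i\to v$. Hence $b_j\to u$ if $X_i$ is true, and $u\to b_j$ if $X_i$ is false.

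Now consider a clause $C_c$. By Proposition~\ref{prop:crit}(2), it has an occurrence $j$ with $u\to b_j$ and an occurrence $j'$ with $b_{j'}\to u$. The first is false and the second is true, so $C_c$ is split.
\end{proof}

\section{Tails and completion of the construction}\label{sec:tails}

We first isolate the two properties that the completed graph must have.

\begin{definition}\label{def:ext}
Let $\ell$ be a positive integer, and put $\ell_s=\ell+\omega(s)$ for $s\in S$. A graph $G\supseteq H$ with a specified vertex $\hat s$ for each $s\in S$ is an {\it $\ell$-completion} of $H$ if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For distinct $s,t\in S$, every path of $G$ from $\hat s$ to $\hat t$ has length at least $\ell_s+\dist_H(s,t)+\ell_t$. If equality holds, then the path contains a shortest $st$-path of $H$, traversed from $s$ to $t$.
\item\label{C2} Every $H_\tau$ extends to an orientation of $G$ in which each vertex is within $\ell_s$ of some terminal $s$.
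\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $G$ be an $\ell$-completion of $H$, and put $K=2\ell+W$. Then $G$ is bridgeless and $\diam(G)=K$. Moreover, $\od(G)=K$ if $\Phi$ is satisfiable, and $\od(G)=K+1$ otherwise.
\end{lemma}

\begin{proof}
Fix an assignment $\tau$ and extend $H_\tau$ as in \ref{C2}. Let $x,y\in V(G)$, and choose terminals $s,t$ such that $x$ is within $\ell_s$ of $s$ and $y$ is within $\ell_t$ of $t$. If $s=t$, then $\pt(x,y)\le2\ell+4\le K$. Otherwise
\[
\pt(x,y)\le 2\ell+\omega(s)+\pt(s,t)+\omega(t).
\]
By Propositions~\ref{prop:crit}, \ref{prop:noncrit} and~\ref{prop:complete}, this is at most $K+1$, and it is at most $K$ if $\tau$ splits every clause. Thus $G$ is bridgeless, $\od(G)\le K+1$, and $\od(G)\le K$ when $\Phi$ is satisfiable.

The same estimate with undirected distances, using Propositions~\ref{prop:crit} and~\ref{prop:noncrit}, gives $\diam(G)\le K$. For a critical pair $\{s,t\}$, \ref{C1} gives $\dist_G(\hat s,\hat t)\ge K$. Hence $\diam(G)=K\le\od(G)$.

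Finally, suppose that some orientation of $G$ has diameter $K$, and let $\{s,t\}$ be critical. A shortest dipath from $\hat s$ to $\hat t$ attains equality in \ref{C1}. So some shortest $st$-path of $H$ is directed from $s$ to $t$. The same holds with $s$ and $t$ exchanged. By Proposition~\ref{prop:sound}, $\Phi$ is satisfiable.
\end{proof}

\subsection{The series-parallel completion}

\begin{step}\label{step:G1}
Put $\ell=W+3$, so that every $\ell_s$ is even. For each terminal $s$, put $o_0=s$ and add new vertices $o_i,y_i,y_i'$ for $1\le i\le\ell_s/2$. Join $y_i$ and $y_i'$ to each other and to both $o_{i-1}$ and $o_i$. We call these four vertices a {\it diamond}, and the chain of diamonds the {\it tail} at $s$. Let $\hat s=o_{\ell_s/2}$, and denote the resulting graph by $G_1$.
\end{step}

\begin{proposition}\label{prop:G1}
$G_1$ is a series-parallel $\ell$-completion of $H$ with pathwidth at most $7$.
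\end{proposition}

\begin{proof}
The tail at $s$ meets the rest of the graph only in $s$, and $\dist_{G_1}(s,\hat s)=\ell_s$. This gives \ref{C1}.

For \ref{C2}, orient each diamond by $o_{i-1}\to y_i\to o_i\to y_i'\to o_{i-1}$ and $y_i\to y_i'$. All its vertices are then within $2$ of $o_{i-1}$, so the whole tail at $s$ is within $\ell_s$ of $s$. By Proposition~\ref{prop:complete}(1), each vertex of $H$ is within $\ell_u$ of $u$.

The blocks of $G_1$ are $H$ and the diamonds, so $G_1$ has no $K_4$-minor. To obtain a path decomposition, use the links, switches and diamonds as bags, and list them as follows. Start with the tail at $u$. For each variable, follow its chain from $u$ to $v$. For each clause $C_c$, follow its three chains from $u$ to $h_c$ in turn, then the tail at $h_c$, and then the link between $h_c$ and $v$. Whenever a chain reaches some $s_j$ or $t_j$, insert the diamonds of its tail and add that terminal to each of them. Add $h_c$ to all bags belonging to $C_c$, and add $u$ and $v$ to every bag. The result is a path decomposition whose bags have at most $8$ vertices.
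\end{proof}

\subsection{The triangulated completion}

Fix an embedding of $H$ in the sphere. Since $H$ is $2$-connected, every face is bounded by a cycle.

\begin{step}\label{step:fill}
Inside each face of length $L\ge4$, with boundary $Z^0=f^0_0f^0_1\cdots f^0_{L-1}$, do the following. Lower indices are taken modulo $L$.
\begin{enumerate}[label=(S4.\arabic*)]
\item Draw nested new cycles $Z^i=f^i_0f^i_1\cdots f^i_{L-1}$ for $1\le i\le L$.
\item For $0\le i<L$ and all $j$, join $f^i_j$ to $f^{i+1}_j$ and $f^{i+1}_{j+1}$.
\item Add an {\it apex} adjacent to all vertices of $Z^L$.
\end{enumerate}
The resulting graph $T$ is a triangulation.
\end{step}

\begin{proposition}\label{prop:convex}
Every shortest path of $T$ between two vertices of $H$ is contained in $H$.
\end{proposition}

\begin{proof}
No new edge joins two vertices of $H$. So it suffices to consider a path of length $r\ge2$ whose ends lie on some $Z^0$ and whose internal vertices are new vertices of that face, and to show that its ends are at distance less than $r$ along $Z^0$.

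This is clear if the path contains the apex, since then $r>L$. Otherwise, give $f^i_j$ the angle $j-i/2$ modulo $L$. An edge of a cycle $Z^i$ changes the angle by $1$, and an edge between consecutive cycles changes it by $1/2$. The first and last edges of the path are of the second kind. Hence its ends are at distance at most $r-1$ along $Z^0$.
\end{proof}

Every terminal $s$ is incident with a link edge, and a link edge lies in no triangle of $H$. So $s$ lies on a face filled in Step~\ref{step:fill}, and $T$ has a face $sr_1r_2$ with $r_1,r_2\notin V(H)$. Choose one such face for each terminal. Different terminals receive different faces.

\begin{step}\label{step:G2}
Put $\ell=|V(T)|$. For each terminal $s$, draw the following {\it tube} inside the chosen face $sr_1r_2$.
\begin{enumerate}[label=(S5.\arabic*)]
\item Draw a triangle $sq_1q_2$ with $q_1,q_2$ new, and add the edges $r_1q_1$, $r_1q_2$ and $r_2q_2$.
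\item Inside $sq_1q_2$, draw a triangle $sx_1y_1$ with $x_1,y_1$ new, and add the edges $q_1x_1$, $q_1y_1$ and $q_2y_1$. Inside $sx_1y_1$, add a vertex $z_1$ adjacent to $s$, $x_1$ and $y_1$.
\item For $1\le i\le\ell_s-2$, draw a new triangle $x_{i+1}y_{i+1}z_{i+1}$ inside $x_iy_iz_i$, and add the edges $x_ix_{i+1}$, $y_iy_{i+1}$, $z_iz_{i+1}$, $x_iy_{i+1}$, $y_iz_{i+1}$ and $z_ix_{i+1}$.
\item Add a vertex $\hat s$ adjacent to the three vertices of the innermost triangle.
\end{enumerate}
The resulting graph $G_2$ is a triangulation.
\end{step}

\begin{proposition}\label{prop:G2}
$G_2$ is an $\ell$-completion of $H$.
\end{proposition}

\begin{proof}
Each tube is attached to $T$ along a triangle, so a shortest path between two vertices of $T$ never enters a tube. Hence Proposition~\ref{prop:convex} also holds with $G_2$ in place of $T$.

To see \ref{C1}, consider the tube at $s$. Label $\hat s$ by $0$, the vertices $x_i,y_i,z_i$ by $\ell_s-i$, the vertices $s,q_1,q_2$ by $\ell_s$, and $r_1,r_2$ by $\ell_s+1$. Labels of adjacent vertices differ by at most $1$. Let $R$ be a path from $\hat s$ to $\hat t$, and let $s'$ and $t'$ be its first and last vertices in $T$. Then $s'\in\{s,r_1,r_2\}$. The part of $R$ before $s'$ has length at least $\ell_s$ if $s'=s$, and at least $\ell_s+1$ otherwise. Delete this part and, if $s'\ne s$, insert the edge $ss'$. Do the same at the other end. We obtain an $st$-walk of length at most $|E(R)|-\ell_s-\ell_t$, which proves the inequality in \ref{C1}. If equality holds, this walk is a shortest $st$-path, so it lies in $H$. Then $s'=s$ and $t'=t$, and the walk is a subpath of $R$.

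To see \ref{C2}, contract $H$ to a single vertex in $T$ and apply Theorem~\ref{thm:robbins}. As $H_\tau$ is strong, this extends $H_\tau$ to a strong orientation of $T$. In it every vertex of $T$ is within $|V(T)|\le\ell_u$ of $u$. In the tube at $s$, orient $s\to q_1\to q_2\to s$ and
\[
s\to x_1\to\cdots\to x_{\ell_s-1}\to\hat s\to y_{\ell_s-1}\to\cdots\to y_1\to s .
\]
For each $i$, also orient $x_i\to y_i$ and $x_i\to z_i\to y_i$. Orient the remaining edges arbitrarily. Now $q_1,q_2$ are within $2$ of $s$, the vertices $x_i,y_i,z_i$ are within $i+1\le\ell_s$ of $s$, and $\hat s$ is within $\ell_s$ of $s$.
\end{proof}

\section{Proofs of the hardness results}\label{sec:hard}

\subsection{The oriented diameter}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The graph $H$ has $O(m^2)$ vertices, so $G_1$, $T$ and $G_2$ have polynomial size and can be built in polynomial time. Apply Lemma~\ref{lem:transfer} together with Propositions~\ref{prop:G1} and~\ref{prop:G2}. For $G_1$ we have $K=2(W+3)+W=36m+21$.
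\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An orientation of diameter $\diam(G)$ can be checked in polynomial time, so the problem is in NP. Hardness follows from Theorems~\ref{thm:nae} and~\ref{thm:red}.
\end{proof}

\subsection{The total distance}

For a strong orientation $D$ of $H$, let $\sigma(D)$ be the sum of $\pt(s,t)$ over all ordered pairs of terminals. Let $\sigma_0$ be the sum of $\dist_H(s,t)$ over the same ordered pairs, plus the number of unordered gated pairs.

\begin{lemma}\label{lem:sum}
Every strong orientation $D$ of $H$ satisfies $\sigma(D)\ge\sigma_0$. Equality holds for some $D$ if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\{s,t\}$ be gated by $e$. All shortest paths from $s$ to $t$ traverse $e$ in the same direction, so $\pt(s,t)+\pt(t,s)\ge2\,\dist_H(s,t)+1$. Every other pair contributes at least $2\,\dist_H(s,t)$. Thus $\sigma(D)\ge\sigma_0$. If equality holds, then every critical pair keeps its distance in both directions, and $\Phi$ is satisfiable by Proposition~\ref{prop:sound}. Conversely, if $\tau$ splits every clause, then $\sigma(H_\tau)=\sigma_0$ by Propositions~\ref{prop:noncrit} and~\ref{prop:complete}.
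\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Membership in NP is clear. Put $\nu=|V(H)|$ and $M=2\nu^3$. Obtain a bridgeless series-parallel graph $G_3$ from $H$ by attaching $M$ pendant triangles at each terminal. An orientation of $G_3$ is strong if and only if every pendant triangle is a dicycle and the restriction $D$ to $H$ is strong.

Let $\rho(x)=x$ for $x\in V(H)$, and otherwise let $\rho(x)$ be the terminal on the triangle containing $x$. A shortest dipath from $x$ to $y$ consists of $\pt(\rho(x),\rho(y))$ arcs of $H$ and some arcs of pendant triangles. The two cyclic orientations of a pendant triangle differ only by exchanging its two new vertices. So the arcs of the triangles contribute an amount $\gamma$ to the total distance that does not depend on the orientation and can be computed in polynomial time.

The arcs of $H$ contribute $4M^2\sigma(D)$ from the pairs of new vertices. There are at most $\nu^2+4M\nu^2\le5M\nu^2$ other ordered pairs, so they contribute at most $5M\nu^3<4M^2$. Hence the total distance is less than $\gamma+4M^2(\sigma_0+1)$ if and only if $\sigma(D)\le\sigma_0$. The result follows from Lemma~\ref{lem:sum} and Theorem~\ref{thm:nae}.
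\end{proof}

\section{Proofs of the algorithmic results}\label{sec:alg}

The algorithm combines three known techniques: describing vertices by their distance vectors to a separator \cite{CK}, using a decomposition of logarithmic depth \cite{BH}, and rounding along that decomposition \cite{Lam}.

Call a tree decomposition $(\T,\{V_t\})$ {\it $q$-thin} if $\T$ has maximum degree at most $3$ and adjacent bags share at most $q$ vertices. For fixed $w$, a decomposition of width $w$ with $O(n)$ nodes can be found in linear time whenever one exists \cite{Bod}. Duplicating bags makes it $(w+1)$-thin.

A series-parallel graph with $n\ge3$ even has a $2$-thin decomposition. Start with one in which all bags have three vertices and adjacent bags are distinct. At each node $t$, assign every incident tree edge $tt'$ to a two-element subset of $V_t$ containing $V_t\cap V_{t'}$. For each such subset, attach to $t$ a path of new nodes having this subset as their bag, and move the assigned edges to distinct nodes of that path.

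\begin{proposition}\label{prop:dp}
Fix $w$ and $q\ge2$. Suppose that a bridgeless graph $G$ is given with a $q$-thin tree decomposition of width at most $w$ that has $O(n)$ nodes. One can compute an integer $h=O(\log n)$, $h\ge1$, with the following property. For integers $1\le\delta\le k\le n$, in time $2^{O((k/\delta)^{q-1})}n^{O(1)}$ one can either conclude that $\od(G)>k$ or find an orientation of diameter at most $k+2h(\delta-1)$.
\end{proposition}

\begin{proof}
We may assume that all bags are nonempty. Assign each edge of $G$ to one node whose bag contains its ends. For $e=tt'\in E(\T)$, put $B_e=V_t\cap V_{t'}$. A {\it region} $R$ is a subtree of $\T$, and its {\it boundary edges} are the edges of $\T$ with exactly one end in $R$. Let $B_R$ be the union of the sets $B_f$ over its boundary edges $f$.

\medskip
\noindent{\bf Splitting the tree.}
Starting with $\T$, repeatedly split a region in two by deleting an edge, until only single nodes remain. If the region has at most three boundary edges, choose an edge that leaves at most $5/6$ of its nodes on each side. If it has four, choose an edge that leaves two of them on each side. Both choices are possible because $\T$ has maximum degree at most $3$. Every region then has at most four boundary edges, and the number $h$ of levels of this hierarchy is $O(\log n)$.

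\medskip
\noindent{\bf Records.}
Let $\Gamma$ be the set of multiples of $\delta$ in $[0,k]$. {\it Rounding} means rounding each coordinate down to a multiple of $\delta$. A {\it down-set} is a set of vectors with entries in $\Gamma$ that is closed under decreasing coordinates. A {\it record} for $R$, belonging to an orientation of the edges assigned to $R$, consists of:
\begin{itemize}
\item the matrix $I_R$ of directed distances between vertices of $B_R$ using only these arcs, with entries above $k$ replaced by $\infty$;
\item a matrix $\Delta_R$ with entries in $\{0,\ldots,k\}$, which is a guess for the directed distances between vertices of $B_R$ in the final orientation of $G$;
\item for each boundary edge $f$, two down-sets $X^+_{R,f},X^-_{R,f}\subseteq\Gamma^{B_f}$.
\end{itemize}
The set $X^+_{R,f}$ will represent the vectors $(\pt(x,c))_{c\in B_f}$, where $x$ lies in a bag of $R$. The set $X^-_{R,f}$ will represent the vectors $(\pt(c,x))_{c\in B_f}$. We describe the rules for $X^+$; those for $X^-$ are symmetric.

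A down-set of $\Gamma^2$ is determined by a lattice path, so there are at most $4^{|\Gamma|}$ of them. Cutting into two-dimensional slices shows that $\Gamma^q$ has at most $4^{|\Gamma|^{q-1}}$ down-sets. Thus there are $2^{O((k/\delta)^{q-1})}n^{O(1)}$ possible records. We compute the surviving records from the bottom of the hierarchy upwards, keeping one orientation for each.

\medskip
\noindent{\bf Single nodes.}
If $R=\{t\}$, try all orientations of the edges assigned to $t$ and all guesses $\Delta_R$. Compute the distances on $V_t$ from these arcs and from weighted arcs representing $\Delta_R$. Discard the choice if some distance exceeds $k$. Otherwise, let $X^+_{R,f}$ be generated by the rounded distance vectors from the vertices of $V_t$ to $B_f$.

\medskip
\noindent{\bf Merging.}
Suppose that $R$ is split by $e$ into $R_1$ and $R_2$. Try all pairs of records for $R_1$ and $R_2$, and all guesses $\Delta_R$. Compute $I_R$ from $I_{R_1}$ and $I_{R_2}$. Let $\Delta$ be the distance matrix of the weighted digraph on $B_R\cup B_e$ whose arcs represent $I_{R_1}$, $I_{R_2}$ and $\Delta_R$. Discard the choice unless all entries of $\Delta$ are at most $k$, the matrix $\Delta$ restricts to $\Delta_{R_1}$ and $\Delta_{R_2}$, and
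\begin{equation}\label{eq:test}
\min_{c\in B_e}(\xi_c+\eta_c)\le k\qquad\text{for all }\xi\in X^+_{R_1,e}\text{ and }\eta\in X^-_{R_2,e},
\end{equation}
and likewise with $R_1$ and $R_2$ exchanged. Let $f$ be a boundary edge of $R$, say one incident with $R_2$. For each $\xi\in X^+_{R_1,e}$, form the vector
\begin{equation}\label{eq:move}
\Bigl(\min_{c\in B_e}\bigl(\xi_c+\Delta(c,c')\bigr)\Bigr)_{c'\in B_f}.
\end{equation}
Discard the choice if some coordinate exceeds $k$. Otherwise, let $X^+_{R,f}$ be generated by $X^+_{R_2,f}$ and the roundings of these vectors. The algorithm succeeds if a record survives for $\T$.

\medskip
\noindent{\bf Correctness.}
Consider a successful computation and the orientation it produces. We claim that all its guesses are true distances. At the top, $B_\T=\emptyset$ and there is nothing to guess. Suppose that $\Delta_R$ is true. Each entry of $\Delta$ is the length of a diwalk, so the corresponding true distance is at most that entry, and hence at most $k$. A shortest dipath between two vertices of $B_R\cup B_e$ splits into subpaths whose arcs are assigned to $R_1$, to $R_2$, or outside $R$. Their ends lie in $B_{R_1}$, $B_{R_2}$ and $B_R$, respectively. So $\Delta$ is true, and therefore so are $\Delta_{R_1}$ and $\Delta_{R_2}$. For the same reason, the distances computed at single nodes are true.

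If $x$ lies in a bag of $R_1$ and $y$ in a bag of $R_2$, then every dipath from $x$ to $y$ meets $B_e$. Hence
\begin{equation}\label{eq:sep}
\pt(x,y)=\min_{c\in B_e}\bigl(\pt(x,c)+\pt(c,y)\bigr).
\end{equation}
Thus \eqref{eq:move} sends true distance vectors to true distance vectors. This map and rounding are both monotone. Lowering each coordinate of $\xi$ by at most some amount lowers each coordinate of \eqref{eq:move} by at most the same amount. By induction, $X^+_{R,f}$ is generated by one vector for each node $t$ of $R$ and each $x\in V_t$. Each coordinate of this vector is at most the true distance, and falls short of it by at most $h(\delta-1)$.

Any two vertices lie in a common bag, or lie in bags that are separated at some split. In the first case their directed distances are at most $k$. In the second, \eqref{eq:test} and \eqref{eq:sep} bound them by $k+2h(\delta-1)$.

Conversely, suppose that some orientation has diameter at most $k$, and take its true distances as the guesses. The stored vectors never exceed the true ones, so no choice is discarded and the algorithm succeeds.
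\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Since $\od(G)<n$, we may assume that $k\le n$. For the algorithm in (1), apply Proposition~\ref{prop:dp} with $q=2$ and $\delta=1$.

For the algorithms in (2) and (3), try $k=1,2,\ldots$ with $\delta=1+\lfloor\varepsilon k/(2h)\rfloor$, and stop at the first success. This occurs for some $k\le\od(G)$, and the orientation found has diameter at most $(1+\varepsilon)k$. As $k/\delta\le2h/\varepsilon$, the stated running times follow by taking $q=2$ and $q=w+1$, respectively.

For the lower bounds, use the graph $G_1$ of Theorem~\ref{thm:red}, which has $O(m^2)$ vertices, with $k=36m+21$. An algorithm running in time $2^{o(k)}n^{O(1)}$ would decide whether $\Phi$ is satisfiable in time $2^{o(m)}$. An approximation with $\varepsilon=1/(k+1)$ would distinguish $\od(G_1)=k$ from $\od(G_1)=k+1$. Both lower bounds now follow from Theorem~\ref{thm:nae}.
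\end{proof}

\section{Conclusion}

We have shown that the oriented diameter of planar graphs is NP-hard to compute, already for treewidth $2$ and also for triangulations. In both classes it is hard to tell whether the best orientation loses one unit or nothing. For series-parallel graphs, Theorem~\ref{thm:alg} determines the dependence on the target diameter, assuming ETH, and shows that every fixed approximation ratio above $1$ can be achieved in polynomial time.

The reduction needs graphs of large diameter, as it must by \cite{EN}. It does not improve the bounds on $f(d)$, and the exact value of $f(4)$ is not determined here.

Two questions about planar graphs remain. Our graph $H$ contains large $K_{2,t}$-minors, and we do not know whether the oriented diameter of an outerplanar graph can be computed in polynomial time. We also do not know whether the approximation scheme extends from series-parallel graphs to all planar graphs.

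\end{document}
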